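\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Uq}{U_q[sl(n)]}
\newcommand{\Uh}{U_q[\widehat{sl}(n)]}
\newcommand{\R}{\check R}
\newcommand{\U}{\mathbf U}
\newcommand{\cH}{\mathcal H}
\newcommand{\qtr}{\operatorname{qtr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hf}{\tfrac12}
\newcommand{\Int}{\int_{-\infty}^{\infty}}
\begin{document}
\begin{center}
{\bf FUNCTIONAL RELATIONS AND FINITE-SIZE CORRECTIONS\\
OF OPEN $\Uq$-INVARIANT MODELS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Functional relations with explicit boundary coefficients are derived for the
fused double-row transfer matrices of the $\Uq$-invariant vertex models. They
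are used to find the largest eigenvalue on the restricted space at
$q=e^{i\pi/(n+k)}$. For every rank, every level and every unit cell of
rectangular representations we prove an asymptotic formula giving the bulk free
energy, the surface free energy and the $1/N$ correction. The central charge is
that of a diagonal coset. No string hypothesis and no assumption on the zeros of
the eigenvalues is made.
\end{abstract}

\section{Introduction}

Sklyanin's double-row transfer matrices \cite{Sk} can be fused
\cite{MN,BPO}, and the resulting functional relations carry information on both
the free energies and the conformal spectrum. Zhou \cite{Z1,Z2} applied them to
the $U_q[sl(2)]$-invariant six-vertex model \cite{KS} at fusion level $p$ and
crossing parameter $\pi/h$. He obtained
\begin{equation}\label{zhou}
\log T^{(p)}(u)=-2Nf_b-f_s+\frac{\pi}{12N}(c-24\Delta)\sin hu+o(1/N),
\end{equation}
with $c=3p/(p+2)-6p/h(h-p)$ and a list of weights $\Delta$. For higher rank,
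\cite{Z1} states the functional relations without their boundary factors and
leaves the finite-size problem open. Even for $su(3)$ a derivation of the open
$T$-system was reported missing in \cite{PVCP}. A general framework for boundary
transfer matrices is given in \cite{AV}.

With periodic boundaries the coset central charges of the fused higher rank
models were found by Bazhanov and Reshetikhin \cite{BR}, and from functional
relations in \cite{KNS,ZP}. Doikou \cite{Do} treated $su(2)$ models with two
fusion levels. These calculations, like that of (\ref{zhou}), assume either the
string hypothesis or a pattern of zeros for the largest eigenvalue. The rigorous
results known to us are of two kinds. Those of \cite{Ko,DKKMT,DKLM} concern the
unfused six-vertex model. Hilfiker and Runkel \cite{HR} prove existence and
uniqueness of zero-free solutions of $Y$-systems, but do not identify them with
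eigenvalues.

In this paper we prove the higher rank analogue of (\ref{zhou}) for the largest
eigenvalue of the restricted models, for all $n$ and $k$. The unit cell may
contain any rectangular representations, with equal or different fusion levels.
The central charge is that of
\[
su(n)_{k_1}\times\cdots\times su(n)_{k_J}/su(n)_k,\qquad k_1+\cdots+k_J=k,
\]
and both free energies are explicit. We also show that every low-lying eigenvalue
has the form (\ref{zhou}) with some $\Delta\ge0$. We do not determine the values of
$\Delta$ for excited states.

Section 2 defines the models and section 3 derives their functional relations.
The theorem is stated and proved in section 4. Subharmonicity bounds all
eigenvalues by one positive solution of the hierarchy, and a deformation of the
inhomogeneities, starting from the empty chain, shows that the bound is reached.

\section{Fused models with open boundaries}

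Fix $n,k\ge2$ and put $h=n+k$ and $[u]=(q^u-q^{-u})/(q-q^{-1})$. Spectral
parameters are measured in units of the crossing parameter. For the moment $q$ is
generic.

Let $W^a_m(u)$ be the Kirillov--Reshetikhin module of $\Uh$ with $a$ rows and $m$
columns, $u$ being attached to the centre of the rectangle. It is irreducible
over $\Uq$, and trivial if $a\in\{0,n\}$ or $m=0$. Its two duals are
$W^{n-a}_m(u\pm n/2)$. The quantum dimensions $d^a_m$ satisfy
\begin{equation}\label{dim}
\frac{d^{a+1}_md^{a-1}_m}{(d^a_m)^2}=\frac{[a][n-a]}{[m+a][m+n-a]},\qquad
\frac{d^a_{m+1}d^a_{m-1}}{(d^a_m)^2}=\frac{[m][m+n]}{[m+a][m+n-a]}.
\end{equation}

For $X=W^a_m$ and $Z=W^b_p$ let
$\R_{XZ}(u-v):X(u)\otimes Z(v)\to Z(v)\otimes X(u)$ be the intertwiner which
preserves the product of the highest vectors. It satisfies the Yang--Baxter
equation (YBE) and unitarity, $\R_{ZX}(-u)\R_{XZ}(u)=1$. Put
\[
r=\min(a,b,n-a,n-b),\qquad s=\min(m,p).
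\]
The product $X\otimes Z$ is multiplicity free. Its components are labelled by the
Young diagrams $\tau$ with at most $r$ rows and $s$ columns, and have highest
weights
$m\omega_a+p\omega_b-\sum_i\tau_i(\epsilon_{\min(a,b)+1-i}-\epsilon_{\max(a,b)+i})$.
Adding the box $(i,j)$ to $\tau$ lowers the Casimir by $4\nu_{ij}$, where
\[
\nu_{ij}=\hf(m+p+|a-b|)+i-j .
\]
By the tensor product graph theorem \cite[\S3--4]{DGZ}, the coefficients of two
neighbouring components have ratio $[\nu+u]/[\nu-u]$, where $4\nu$ is the
difference of their Casimirs. Hence, with projectors $P_\tau$,
\begin{equation}\label{spec}
\R_{XZ}(u)=\R_{XZ}(0)\sum_\tau\prod_{(i,j)\in\tau}
\frac{[\nu_{ij}+u]}{[\nu_{ij}-u]}\,P_\tau .
\end{equation}
Let $\Theta_{XZ}(u)=\prod_{i\le r,\,j\le s}[\nu_{ij}-u]$. Then $\Theta\R$ is a
Laurent polynomial in $q^u$ which vanishes nowhere and grows like $\Theta$. Turning
a vertex through a right angle, by means of the dualities, gives another
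intertwiner. Intertwiners are unique up to a scalar, so we have the crossing
relation
\begin{equation}\label{cross}
(\Theta\R)_{XZ}(u)\ \text{turned}\ =\ \text{const}\cdot(\Theta\R)_{ZX^*}(n/2-u),
\qquad X^*=W^{n-a}_m .
\end{equation}

A chain is a module $\cH=Z_1(\theta_1)\otimes\cdots\otimes Z_M(\theta_M)$ with
$Z_j=W^{b_j}_{p_j}$, $1\le b_j<n$, $1\le p_j<k$ and real $|\theta_j|\le n/4$. Let
$\U_X(u):X(u)\otimes\cH\to\cH\otimes X(u)$ be the product of the
$\R_{XZ_j}(u-\theta_j)$. The $\Uq$-invariant double-row transfer matrices are the
partial quantum traces
\begin{equation}\label{D}
D^a_m(u)=\qtr_X\big[\U_X(-u)^{-1}\U_X(u)\big],\qquad X=W^a_m .
\end{equation}
For the empty chain $D^a_m=d^a_m$.

We shall specialise to $q=e^{i\pi/h}$ and use only $m\le k+1$. All hook lengths
are then less than $h$, so the Young idempotents are regular at this point. So is
$\Theta\R$, which is the fused product of vector $R$-matrices divided by a
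polynomial with invertible extreme coefficients. The modules are tilting, and we
use the following standard facts \cite{PS,AP}. The quotient of
${\rm End}_{\Uq}\cH$ by the negligible morphisms is
$\bigoplus_\Lambda{\rm End}\,\cH_\Lambda$, where $\Lambda$ runs over the weights of
level $k$ and $\cH_\Lambda$ is the space of admissible height paths from $0$ to
$\Lambda$. On this quotient $\qtr=\sum_\Lambda d_\Lambda{\rm tr}_{\cH_\Lambda}$ with
$d_\Lambda>0$. The space $\bigoplus_\Lambda\cH_\Lambda$ is that of the restricted
face model \cite{JMO}, and all eigenvalues below refer to it. Since $W^a_{k+1}$ is
negligible, $D^a_{k+1}=0$ on this space.

\section{Fusion hierarchies and their normalisation}

\subsection{The open $T$-system}

Define
\[
G_{mp}(u)=\prod_{l=1}^{s}\frac{[\zeta_l+u]}{[\zeta_l-u]},\qquad
\zeta_l=\hf(|m-p|-1)+l,
\]
and $G^a_m(u)=\prod_{j:\,b_j=a}G_{mp_j}(u-\theta_j)G_{mp_j}(u+\theta_j)$.

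\begin{proposition}\label{Tsys}
The matrices $D^a_m(u)$ commute with one another, and
\begin{align}
[2u][n-2u]\,&D^a_m(u-\hf)D^a_m(u+\hf)\nonumber\\
&=[2u+m][n+m-2u]\,G^a_m(u)\,D^{a+1}_m(u)D^{a-1}_m(u)\nonumber\\
&\quad+[2u-a][n-a-2u]\,D^a_{m+1}(u)D^a_{m-1}(u).\label{TD}
\end{align}
\end{proposition}

\begin{proof}
We work at generic $q$. By (\ref{cross}) and unitarity, every operator $O$ on $X$
satisfies
\[
\qtr_1\big[\R_{ZX}(n-w)(1\otimes O)\R_{XZ}(w)\big]=S_{XZ}(w)\,\qtr(O)\,1_Z ,
\]
where the trace is over the first factor and
\[
S_{XZ}(w)=\frac{\Theta_{X^*Z}(n/2-w)\,\Theta_{X^*Z}(w-n/2)}
{\Theta_{XZ}(w)\,\Theta_{XZ}(n-w)} .
\]
The constant is fixed by letting $q^w\to\infty$, where the two $R$-matrices become
mutually inverse braidings. This identity and the YBE give Sklyanin's product
formula. With $w=u+v$,
\begin{equation}\label{prod}
S_{XZ}(w)D_X(u)D_Z(v)=\qtr_{X\otimes Z}\big[\R_{ZX}(n-w)\,
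\U^{-1}_{Z(-v)\otimes X(-u)}\,\R_{XZ}(w)\,\U_{X(u)\otimes Z(v)}\big].
\end{equation}
By (\ref{spec}), $\R_{ZX}(w')\R_{XZ}(w)$ is symmetric in $w$ and $w'$. This is the
reflection equation for $K=1$. Conjugating inside the trace by $\R_{XZ}(u-v)$
therefore exchanges $X(u)$ and $Z(v)$, which proves commutativity.

Now apply (\ref{prod}) to $E(u)=X(u-\hf)\otimes X(u+\hf)$. The reflected module is
$E(-u)$ and $w=2u$. The module $E(u)$ has exactly two composition factors
\cite{Na,He},
\[
E'=W^{a+1}_m(u)\otimes W^{a-1}_m(u),\qquad
E''=W^a_{m+1}(u)\otimes W^a_{m-1}(u).
\]
By (\ref{spec}) the kernel of $\R_{XX}(-1)$ is the sum of the components with
$\tau_1=m$, and this is the submodule $E'$. All four operators in (\ref{prod})
preserve it. So the trace is the sum of the traces over $E'$ and over the quotient
$E''$.

The numbers $\nu_{ij}$ depend only on Casimir differences. Hence on $E''$ the
operator $\R_{XX}(w)$ equals $\R(0)^{-1}\R(w)$, formed with the $R$-matrix of the
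two factors of $E''$. On $E'$ the same holds up to a scalar function of $w$. The
maps $\R(0)$ intertwine the monodromies.

The monodromy of $E$ induces that of $E''$, since both preserve the highest
vector. On $E'$ each site contributes a scalar. This scalar can be read off on the
product of the highest vectors of $E'$ and $Z_j$. The weight of that vector lies
below the top by a multiple of the $a$-th simple root, so only the subalgebra
$U_q[\widehat{sl}(2)]$ at node $a$ is involved. If $b_j\ne a$ the site is trivial
for this subalgebra and the scalar is constant. If $b_j=a$ we have a singlet of two
spins $m/2$ crossing a spin $p_j/2$. Then (\ref{cross}) for $n=2$ gives a constant
times $\Theta(\hf-z)/\Theta(\hf+z)=G_{mp_j}(z)$, where $z=u-\theta_j$. The constants
cancel between the two rows.

Applying (\ref{prod}) to the factors of $E'$ and $E''$, we obtain a relation of the
form (\ref{TD}) whose two coefficients do not depend on the chain. With
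$r=\min(a,n-a)$, the coefficient of the last term relative to the left side is
\[
\frac{S_{W^a_{m+1}W^a_{m-1}}(w)}{S_{XX}(w)}
=\prod_{i=1}^r\frac{[i-w][i-n+w]}{[i-r+w][n-r+i-w]}
=\frac{[w-a][n-a-w]}{[w][n-w]} .
\]
The other coefficient follows from the empty chain, (\ref{dim}) and the identity
\begin{multline}\label{trig}
[w][n-w][m+a][m+n-a]\\
=[w+m][n+m-w][a][n-a]+[w-a][n-a-w][m][m+n],
\end{multline}
which is checked with $[y+z][y-z]=[y]^2-[z]^2$.
\end{proof}

\subsection{Removal of the bulk factors}

From now on $q=e^{i\pi/h}$ and $m\le k$. Put
\[
A^{(l)}_{ij}(\omega)=\frac{\sinh(\min(i,j)\omega)\,\sinh((l-\max(i,j))\omega)}
{\sinh\omega\,\sinh l\omega},
\]
so that $2\cosh\omega\,A_{ij}-A_{i+1,j}-A_{i-1,j}=\delta_{ij}$. For $X=W^a_m$ and
$Z=W^b_p$ let $\kappa=\kappa_{XZ}$ be the meromorphic continuation of
\begin{equation}\label{kappa}
\kappa_{XZ}(u)=\exp\Int\frac{d\omega}{\omega}\,\sinh(2u\omega)\,
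A^{(n)}_{ab}(\omega)A^{(h)}_{mp}(\omega).
\end{equation}
It is symmetric in $X$ and $Z$, and $\kappa(u)\kappa(-u)=1$. From the integral
\begin{equation}\label{int}
\log\frac{[\nu+u]}{[\nu-u]}=\Int\frac{d\omega}{\omega}\,
\frac{\sinh(2u\omega)\sinh((h-2\nu)\omega)}{\sinh h\omega}
\end{equation}
we get, displaying only the index that changes,
\begin{equation}\label{kfun}
\kappa(u+\hf)\kappa(u-\hf)=G_{mp}^{\,\delta_{ab}}\,\kappa_{a+1}\kappa_{a-1}
=g_{ab}^{-\delta_{mp}}\,\kappa_{m+1}\kappa_{m-1}.
\end{equation}
Here
\begin{equation}\label{g}
g_{ab}(u)=\prod_{l=1}^r\frac{\sin\frac\pi n(\zeta'_l-u)}{\sin\frac\pi n(\zeta'_l+u)},
\qquad\zeta'_l=\hf(|a-b|-1)+l\in(0,n/2).
\end{equation}
The function $g_{ab}$ has modulus one on the edges of the strip
$0\le\re u\le n/2$ and modulus less than one inside. It has period $n$, and
\begin{gather}
g_{ab}(u)g_{ab}(-u)=1,\qquad g_{ab}(n/2-u)=\pm g_{a,n-b}(u),\nonumber\\
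g_{ab}(u+\hf)g_{ab}(u-\hf)=\pm g_{a,b+1}(u)g_{a,b-1}(u).\label{gfun}
\end{gather}

\begin{lemma}\label{norm}
In the strip $-1<\re u<n/2+1$ the function $\Theta\kappa$ is holomorphic and
nonzero, and $\kappa$ has finite nonzero limits as $\im u\to\pm\infty$. Moreover
$(\Theta\kappa)_{XZ}(u)$ is a constant multiple of $(\Theta\kappa)_{X^*Z}(n/2-u)$.
\end{lemma}

\begin{proof}
Put $r'=n-|a-b|-r\ge r$ and $s'=h-\max(m,p)\ge n$, and let
$\Omega=\sinh r\omega\,\sinh s\omega/(\sinh^2\!\omega\,\sinh n\omega\,\sinh h\omega)$.
Summing (\ref{int}) over the $\nu_{ij}$ gives
\[
\kappa(u)=\frac{\Theta(-u)}{\Theta(u)}\exp\Big(-\Int\frac{d\omega}\omega\,
\sinh(2u\omega)\,\Omega\,\sinh((n-r')\omega)\sinh((s'-n)\omega)\Big).
\]
This integral converges for $|\re u|<n/2+1$ and has finite limits as
$\im u\to\pm\infty$. Since $1\le\nu_{ij}\le h-n/2-1$, the first assertion follows.
Differentiation gives
\begin{multline*}
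(\log\Theta\kappa)'=\Int\Omega\,\big\{\cosh((s'+r'-n)\omega)\cosh((n-2u)\omega)\\
-\cosh((s'-r')\omega)\cosh(2u\omega)\big\}\,d\omega .
\end{multline*}
Replacing $X$ by $X^*$ changes only $r'$, into $n-r'$. Together with
$u\to n/2-u$ this reverses the sign of the integrand.
\end{proof}

Thus $\R/\kappa$ is holomorphic in the strip, is unitary in the sense of
section 2, and satisfies crossing with a constant factor. Let $T^a_m$ be the matrix
(\ref{D}) built from it:
\[
T^a_m(u)=D^a_m(u)\Big/\prod_j\kappa_{XZ_j}(u-\theta_j)\kappa_{XZ_j}(u+\theta_j).
\]
These matrices satisfy
\begin{equation}\label{Tcross}
T^a_m(n/2-u)=T^{n-a}_m(u).
\end{equation}
To see this, turn the returning row. Then $T^a_m(u)$ becomes a matrix element,
between $\Uq$-invariant vectors, of the monodromy of $X(u)$ and $X^*(n/2-u)$. The
$R$-matrix of these two modules exchanges them and maps invariant vectors to
invariant vectors. So (\ref{Tcross}) holds up to a factor independent of the chain
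and one constant for each site. The first equals one by the empty chain. The others
equal one because the last site drops out of both sides as $\theta_M\to i\infty$.

Set
\[
u=\frac n4+\frac{inx}{2\pi},\qquad\eta=\frac{i\pi}n,\qquad
t^a_m(x)=\frac{T^a_m(u)}{d^a_m}.
\]
The physical strip $0<\re u<n/2$ becomes $|\im x|<\pi/2$. By (\ref{TD}) and
(\ref{kfun}), for $1\le a<n$ and $1\le m\le k$,
\begin{equation}\label{t}
t^a_m(x+\eta)\,t^a_m(x-\eta)=\alpha^a_m\,t^{a+1}_mt^{a-1}_m
+\beta^a_m\,g^a_m\,t^a_{m+1}t^a_{m-1},
\end{equation}
where $g^a_m=\prod_{j:\,p_j=m}g_{ab_j}(u-\theta_j)g_{ab_j}(u+\theta_j)$ and
\[
\alpha^a_m=\frac{[a][n-a]\,[2u+m][n+m-2u]}{[m+a][m+n-a]\,[2u][n-2u]},\quad
\beta^a_m=\frac{[m][m+n]\,[2u-a][n-a-2u]}{[m+a][m+n-a]\,[2u][n-2u]} .
\]
Since $\beta^a_k=0$, we may put $t=1$ for all indices outside the stated range. By
(\ref{trig}), $\alpha+\beta=1$. For real $x$ the coefficients are even in $x$,
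$\alpha$ is bounded below by a positive constant, $\beta\ge0$ and $|g|\le1$. By
Lemma \ref{norm} each $t^a_m$ is bounded and holomorphic on $|\im x|\le\pi/n$. If
all $\theta_j$ vanish, the same holds on $|\im x|\le\pi/2+\pi/n$.

\subsection{Reduction of chains}

A joint eigenvalue is the family of functions $t^a_m$ on a common eigenvector.

\begin{lemma}\label{red}
Change two adjacent sites of a chain in one of the following ways.
\begin{itemize}
\item[(a)] Exchange them, both having $\theta=0$.
\item[(b)] Replace $W^b_p(-\hf)\otimes W^b_p(\hf)$ by
$W^{b+1}_p(0)\otimes W^{b-1}_p(0)$.
\item[(c)] Delete $W^b_p(-n/4)\otimes W^{n-b}_p(n/4)$.
\end{itemize}
The functions $g^a_m$ are unchanged, and every joint eigenvalue of the new chain on
$\cH_\Lambda$ is one of the old chain on $\cH_\Lambda$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{gfun}). In case (a) the two chains are conjugate
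by $\R(0)$. In cases (b) and (c), at generic $q$, the new chain is a
$\Uh$-submodule of the old one and is invariant under (\ref{D}). The monodromy
restricts to that of the new chain times a scalar. In (b) this scalar is the factor
$G_{mp}^{\delta_{ab}}$ found above, and it is cancelled by (\ref{kfun}) applied to
the index $b$. In (c) it is cancelled by crossing. Constants drop out between the
two rows.

The $\Uq$-linear projector $\Pi$ onto the submodule is regular at $q=e^{i\pi/h}$. In
(c) this holds because $d^b_p\ne0$. In (b) the regular operator $(\Theta\R)(1)$
vanishes on the components outside the submodule. On the others its eigenvalues are
products of numbers $[j]$ with $0<j<h$. So $\Pi$ is a polynomial in this operator
with regular coefficients.

Now let $O$ be any polynomial in the transfer matrices and the centre of $\Uq$. At
the root of unity, $\qtr(\Pi O)$ for the old chain equals $\qtr(O)$ for the new one.
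Since all $d_\Lambda>0$, these traces determine the restricted joint eigenvalues
together with their labels $\Lambda$.
\end{proof}

\section{Free energies and finite-size corrections}

Take a unit cell $Z_i=W^{b_i}_{p_i}$, $1\le i\le\ell$, and repeat it $N$ times with
all $\theta_j=0$. We assume that
\begin{equation}\label{cond}
N\sum_{i:\,p_i=m}b_i\equiv0\pmod n\qquad\text{for every }m,
\end{equation}
which holds in particular if $n$ divides $N$. The transfer matrix of the model and
its normalised form are
\[
\mathbf D(u)=\prod_iD^{b_i}_{p_i}(u),\qquad\mathbf T(u)=\prod_iT^{b_i}_{p_i}(u).
\]
Thus $\log|\mathbf D|=-2Nf_b+\log|\mathbf T|$ on eigenvalues, where
\[
f_b(u)=-\sum_{i,j=1}^\ell\log|\kappa_{Z_iZ_j}(u)| .
\]
Define $f_s(u)=-\sum_i\log\sigma^{b_i}_{p_i}(u)$, where
\begin{equation}\label{sigma}
\log\sigma^b_p(u)=\Int\frac{d\omega}\omega\,
\frac{\cosh((4u-n)\omega)}{\cosh n\omega}\,
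\frac{\sinh b\omega\,\sinh((n-b)\omega)\,\sinh p\omega\,\sinh((k-p)\omega)}
{\sinh^2\!\omega\,\sinh h\omega}.
\end{equation}
The distinct values of the $p_i$ cut $[0,k]$ into intervals of lengths
$k_1,\dots,k_J$. Put
\begin{equation}\label{c}
c=c_{k_1}+\cdots+c_{k_J}-c_k,\qquad c_l=\frac{l(n^2-1)}{l+n}.
\end{equation}

\begin{theorem}
Let $N\to\infty$ subject to (\ref{cond}).

(i) For each $0<u<n/2$ the largest modulus $\mathbf T_{\max}(u)$ of an eigenvalue of
$\mathbf T(u)$ satisfies
\[
\log\mathbf T_{\max}(u)=-f_s(u)+\frac{\pi c}{12N}\sin\frac{2\pi u}n+o(1/N).
\]

(ii) Suppose a sequence of joint eigenvalues lies within a factor $e^{O(1/N)}$ of
$\mathbf T_{\max}$ at one such point. Then there are bounded numbers $\Delta_N\ge0$
such that, for every $0<u<n/2$,
\[
\log|\mathbf T(u)|=-f_s(u)+\frac{\pi}{12N}(c-24\Delta_N)\sin\frac{2\pi u}n+o(1/N).
\]
There is such a sequence on $\cH_0$ with $\Delta_N\to0$ and with no zeros in
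$|\re u-n/4|\le\hf$.
\end{theorem}

Below $C$ and $\gamma$ denote large and small positive constants independent of
$N$, and $\mu_a=\sin(\pi a/n)$. From (\ref{g}), for each $y_1<\pi/2$,
\begin{equation}\label{gb}
|g_{ab}|\le\exp(-\gamma e^{-|\re x|})\qquad(|\im x|\le y_1).
\end{equation}
For real $x\ge1$, uniformly in real $\theta$,
\begin{equation}\label{gexp}
g_{ab}(u-\theta)g_{ab}(u+\theta)=\exp\Big(\frac{2\pi i\,ab}n
-\frac{4\mu_a\mu_b}{\mu_1}\cos\frac{2\pi\theta}n\;e^{-x}+O(e^{-2x})\Big).
\end{equation}
The value at $-x$ is the complex conjugate.

\subsection{A bound for all eigenvalues}

Let $\varphi(x)=n/(4\pi\cosh(nx/2))$, which has integral $\hf$. If $v$ is
subharmonic and bounded above on $|\im x|\le\pi/n$, Poisson's inequality reads
\begin{equation}\label{poisson}
v\le\varphi*\big(v(\cdot+\eta)+v(\cdot-\eta)\big)\quad\text{on the real line}.
\end{equation}
Equality holds for bounded harmonic $v$.

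Given coefficients $C^{-1}\le\tilde\alpha\le C$ and $0\le\tilde\beta\le C$, define a
map on families $f=(f^a_m)$, $1\le a<n$, $1\le m\le k$, by
\[
\Phi(f)^a_m=\varphi*\log\big(\tilde\alpha^a_me^{f^{a+1}_m+f^{a-1}_m}
+\tilde\beta^a_me^{f^a_{m+1}+f^a_{m-1}}\big),
\]
with $f=0$ for all other indices. Use the norm
$\|f\|=\max\sup|f^a_m|/\psi^a_m$, where $\psi^a_m=\mu_a\sin(\pi m/(k+1))$. The map
$\Phi$ is order preserving. The gradient of the logarithm with respect to the two
exponents is a probability vector, so $\Phi$ is a contraction with constant
\[
\rho=\max\big(\cos(\pi/n),\cos(\pi/(k+1))\big)<1 .
\]
It therefore has a unique bounded fixed point $F[\tilde\alpha,\tilde\beta]$. This is
bounded in terms of $C$, and is increasing and Lipschitz in $\tilde\beta$. If $f$ is
bounded above and $f\le\Phi(f)$, then $f\le F$, as one sees by iterating $\Phi$ from
a constant upper bound.

Write $F=F[\alpha,\beta|g|]$. By (\ref{t}) and (\ref{poisson}), every joint
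eigenvalue satisfies
\begin{equation}\label{upper}
\log|t^a_m(x)|\le F^a_m(x)\qquad(x\in\mathbb R).
\end{equation}
If all $\theta_j$ vanish, the same argument applies on each line $\im x=y$ with
coefficients $|\alpha|$ and $|\beta g|$. It gives, uniformly in $N$ and in the
eigenvalue,
\begin{equation}\label{crude}
|t^a_m(x)|\le C\qquad(|\im x|\le y_1<\pi/2).
\end{equation}

\subsection{An eigenvalue which reaches the bound}

Call a joint eigenvalue on $\cH_0$ \emph{regular} if $t=e^f$ with $f$ bounded and
holomorphic on $|\im x|\le\pi/n$, and $\|f-F\|\le\varepsilon_1$ on the real line.
The small number $\varepsilon_1$ depends only on $n$ and $k$ and is fixed in the
next proof.

\begin{lemma}\label{path}
There is $\varepsilon_0>0$, depending only on $n$ and $k$, with the following
property. Let the $\theta_j$ follow a continuous path along which
$\sup|g-|g||\le\varepsilon\le\varepsilon_0$ on the real line. If the first chain has
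a regular eigenvalue then so has the last, and it satisfies
$\|f-F\|\le C\varepsilon$.
\end{lemma}

\begin{proof}
For a regular eigenvalue put $e=f-F$. The right side of (\ref{t}) equals the
corresponding positive expression for $F$ multiplied by
\[
\vartheta\exp(e^{a+1}_m+e^{a-1}_m)+(1-\vartheta)\exp(e^a_{m+1}+e^a_{m-1})
+O(\varepsilon),\qquad0\le\vartheta(x)\le1 .
\]
Take principal logarithms in (\ref{t}) and use equality in (\ref{poisson}). No
multiple of $\pi i$ appears, because both sides have small imaginary part. We get
$\|e\|\le\rho\|e\|+C\|e\|^2+C\varepsilon$. For suitable $\varepsilon_1$ and
$\varepsilon_0$ this implies $\|e\|\le C\varepsilon\le\varepsilon_1/2$.

The matrices $T^a_m$ are combinations of finitely many commuting matrices which
depend continuously on the $\theta_j$. The coefficient functions are bounded on the
strip and depend continuously on the $\theta_j$ in the supremum norm. Hence the
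finite set of joint eigenvalues moves continuously in this norm. So does $F$. The
margin $\varepsilon_1/2$ then shows that the set of points of the path having a
regular eigenvalue is open.

This set is also closed. For a regular eigenvalue, (\ref{t}) bounds
$|t(x+\eta)t(x-\eta)|$ below, while $|t|$ is bounded above uniformly along the path.
So $|t|$ is uniformly bounded below on both edges of the strip. By the maximum
principle for $1/t$, the same bound holds inside. A limit of regular eigenvalues is
therefore regular.
\end{proof}

\begin{proposition}\label{exist}
If the sites of a chain with all $\theta_j=0$ can be grouped into pairs
$W^b_p,W^{n-b}_p$, then $e^F$ is exactly a joint eigenvalue on $\cH_0$. For any unit
cell and all large $N$ satisfying (\ref{cond}), there is a regular eigenvalue with
$\|f-F\|\le C/N$.
\end{proposition}

\begin{proof}
In the first case give each pair the inhomogeneities $\mp\theta$. By (\ref{gfun}) it
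contributes $|g_{ab}(u-\theta)g_{ab}(u+\theta)|^2$ to $g^a_p$ for real $x$, so
$g=|g|$. At $\theta=n/4$, Lemma \ref{red}(c) reduces the chain to the empty one, for
which $t=1$, $g=1$ and $F=0$. Now let $\theta$ decrease to $0$ and apply Lemma
\ref{path} with $\varepsilon=0$.

In general $g$ is not real, and we first reduce the chain to a paired one. Fix a
level $p$ occurring in the cell, and let $z_b$ be the number of sites $W^b_p$. Let
$\mathcal C$ be the Cartan matrix of $sl(n)$. If $z_b\ge2$, we can make two sites
$W^b_p$ adjacent, move them to $\theta=\mp\hf$ and apply Lemma \ref{red}(b). This
subtracts the $b$-th column of $\mathcal C$ from $z$. It is a chip-firing move in
the sense of \cite{BLS}.

Put $N_0=\lfloor N/n^3\rfloor$, $z^*=(2N_0,\dots,2N_0)$ and
$o=\mathcal C^{-1}(z-z^*)$. By (\ref{cond}) the vector $o$ is integral. It is
nonnegative, because all entries of $\mathcal C^{-1}$ are at least $1/n$ while
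$(\mathcal C^{-1}z^*)_b=N_0b(n-b)\le N/n$. As long as $o\ne0$, the inequality
$o\cdot\mathcal Co>0$ provides $b$ with $o_b>0$ and $z_b>2N_0$. The move at $b$ is
then possible and lowers $o_b$ by one. So we reach $z^*$. Doing this for every level
gives a paired chain.

During these moves the number of sites never increases, and $\sum_bbz_b$ is
unchanged modulo $n$. Also
\[
\sum_b\mu_bz_b=\sum_b\mu_b\big(2N_0+(2-2\cos(\pi/n))o_b\big)\ge2N_0 .
\]
Each level which occurs therefore always has between $\gamma N$ and $CN$ sites, of
which at most two are displaced. In the product of the factors (\ref{gexp}) the
constant phases cancel and the term in $e^{-x}$ is real. Hence
$\arg g=O(Ne^{-2|x|})$ for $|x|\ge1$. With (\ref{gb}) this gives, for real $x$,
\begin{equation}\label{phase}
\big|g-|g|\big|\le\frac CN\exp(-\gamma Ne^{-|x|}).
\end{equation}
Start from the regular eigenvalue of the paired chain and undo the moves one at a
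time. Lemmas \ref{red} and \ref{path} apply at each step with $\varepsilon=C/N$. The
error does not accumulate, since Lemma \ref{path} gives the same bound at every step.
\end{proof}

\subsection{The scaling limit}

By (\ref{int}), the function $\log\sigma^a_p$ is bounded and holomorphic on closed
substrips of $-\hf<\re u<n/2+\hf$, and
\[
\sigma^a_p(u+\hf)\sigma^a_p(u-\hf)=\frac{[2u+p][n+p-2u]}{[2u][n-2u]}\,
\sigma^{a+1}_p(u)\sigma^{a-1}_p(u).
\]
So $\sigma^a_p/d^a_p$ solves (\ref{t}) in the row $m=p$ with the last term omitted.
For a level $p$ of the cell put $V^a_p=F^a_p+\log(d^a_p/\sigma^a_p)$. Define
\[
Y^a_m=\frac{\beta^a_m|g^a_m|}{\alpha^a_m}
\exp(F^a_{m+1}+F^a_{m-1}-F^{a+1}_m-F^{a-1}_m),\qquad L=\log(1+Y).
\]
Let $I$ be the adjacency matrix of $A_{n-1}$, acting on the index $a$. The fixed
point equation reads $V_p=\varphi*(IV_p+L_p)$. Therefore
\begin{equation}\label{K}
V^a_p=\sum_bK_{ab}*L^b_p,\qquad K=\sum_{j\ge0}\varphi^{*(j+1)}I^j .
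\end{equation}
The kernel $K$ is positive, even and symmetric, and
$\int K_{ab}(x)e^{in\omega x/\pi}dx=A^{(n)}_{ab}(\omega)$. The poles at
$\omega=\pm i\pi/n$ give
\begin{equation}\label{Kas}
K_{ab}(x)=\frac{\mu_a\mu_b}{\pi\mu_1}\,e^{-|x|}\,(1+o(1)),\qquad|x|\to\infty .
\end{equation}
In particular
\begin{equation}\label{Kb}
K_{ab}*\exp(-\gamma Ne^{-|\cdot|})\,(x)\le Ce^{|x|}/N .
\end{equation}

For any eigenvalue write $v^a_p=\log|T^a_p/\sigma^a_p|$, regarded as a function of
$x$. Then $v^a_p(0)\le V^a_p(0)$ by (\ref{upper}). For the eigenvalue of Proposition
\ref{exist}, equation (\ref{K}) holds for $\log(T/\sigma)$ with $g$ and $f$ in place
of $|g|$ and $F$. By (\ref{phase}) this changes $L$ by at most
$CN^{-1}\exp(-\gamma Ne^{-|x|})$. So for this eigenvalue
\begin{equation}\label{close}
v^a_p(0)=V^a_p(0)+O(N^{-2}).
\end{equation}

\begin{lemma}\label{dilog}
$N\sum_iV^{b_i}_{p_i}(0)\to\pi c/12$.
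\end{lemma}

\begin{proof}
Put $x=\xi+\log N$. Locally uniformly in $\xi$, the coefficients $\alpha$ and $\beta$
tend to the constants (\ref{dim}), and
\[
|g^a_m|\to\Gamma^a_m=\exp(-R_m\mu_ae^{-\xi}),\qquad
R_m=\frac4{\mu_1}\sum_{i:\,p_i=m}\mu_{b_i}.
\]
The functions $F$ are uniformly bounded and equicontinuous, and the limiting map has
a unique fixed point. Hence $d^a_me^{F^a_m}$ converges locally uniformly to the
unique solution $Q$, with $\log Q$ bounded, of
\[
\log Q^a_m=\varphi*\log\big(Q^{a+1}_mQ^{a-1}_m+\Gamma^a_mQ^a_{m+1}Q^a_{m-1}\big),
\qquad1\le m<k .
\]
Here $Q=1$ for $a\in\{0,n\}$ and for $m\in\{0,k\}$; we have used $F^a_k=0$ and
$d^a_k=1$. Denote the limits of $Y$ and $L$ by the same letters. We use (\ref{K}),
(\ref{Kas}) and the evenness of $F$. Dominated convergence, justified by (\ref{gb}),
gives
\begin{equation}\label{lim}
N\sum_iV^{b_i}_{p_i}(0)\to\frac1{2\pi}\sum_{a,m}R_m\mu_a\Int e^{-\xi}L^a_m\,d\xi .
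\end{equation}

Since $\Gamma$ increases with $\xi$, comparison with translates shows that $Q$
increases. So $Q$ has limits at $\pm\infty$, and $Q'$ and $L'$ are integrable. The
limits are constant fixed points. By uniqueness, $Q(+\infty)$ consists of the quantum
dimensions at level $k$. At $-\infty$ we have $Y=0$ and $Q=1$ in the rows $m=p_i$.
Between these rows $Q$ consists of the quantum dimensions at the levels
$k_1,\dots,k_J$.

The integral in (\ref{lim}) is evaluated by the usual dilogarithm argument
\cite{KP,KNS}. We have $\log Q=K*L$, and hence
\[
\log Y=\log\Gamma+(I'-I)K*L,
\]
where $I'$ is the adjacency matrix of $A_{k-1}$ acting on $m$. The kernel $(I'-I)K$
is symmetric, even and integrable. By Fubini's theorem it drops out of
$\sum\int(L\,(\log Y)'-L'\log Y)\,d\xi$. The Rogers dilogarithm $\mathcal L$, with
$\mathcal L(1)=\pi^2/6$, satisfies
$2\,d\mathcal L(Y/(1+Y))=L\,d\log Y-\log Y\,dL$. Integrating the remaining terms by
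parts, we obtain
\[
\sum_{a,m}R_m\mu_a\Int e^{-\xi}L^a_m\,d\xi
=\sum_{a,m}\mathcal L\Big(\frac{Y^a_m}{1+Y^a_m}\Big)\Big|_{-\infty}^{+\infty}.
\]
Kirillov's identity \cite{Ki,Nk} for the quantum dimensions at level $l$ is
\[
\frac6{\pi^2}\sum_{a=1}^{n-1}\sum_{m=1}^{l-1}
\mathcal L\Big(\frac{d^a_{m+1}d^a_{m-1}}{(d^a_m)^2}\Big)=(n-1)l-c_l .
\]
Since $\sum_jk_j=k$, the difference of the two limits is $\pi^2c/6$.
\end{proof}

\subsection{Dependence on the spectral parameter}

So far we have controlled the isotropic point $x=0$. Real $u$ corresponds to $x=iy$,
with $\cos y=\sin(2\pi u/n)$. Fix a level $p$ of the cell and any sequence of joint
eigenvalues. Write $v^a=v^a_p$ and $\hat t^a=T^a_p/\sigma^a_p$. Take
$y_1\in(\pi/3,\pi/2)$, larger than all values of $|y|$ under consideration. By
(\ref{t}), (\ref{gb}) and (\ref{crude}),
\begin{equation}\label{free}
\hat t^a(x+\eta)\,\hat t^a(x-\eta)=\hat t^{a+1}\hat t^{a-1}
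+O\big(\exp(-\gamma Ne^{-|\re x|})\big)\qquad(|\im x|\le y_1).
\end{equation}
Apply (\ref{poisson}) on each horizontal line. The positive part of $v$ then
satisfies $v_+\le\varphi*(Iv_++C\exp(-\gamma Ne^{-|\re x|}))$. Iterating and using
(\ref{Kb}), we get
\begin{equation}\label{vb}
v^a(x)\le CN^{-1}\cosh(\re x)\qquad(|\im x|\le y_1).
\end{equation}
By (\ref{Tcross}) we also have $v^a(-x)=v^{n-a}(x)$.

\begin{lemma}\label{cos}
If $v^b(iy_0)\ge-C/N$ for some $b$ and $|y_0|<\pi/2$, then $v^b(0)=O(1/N)$ and
$v^b(iy)=v^b(0)\cos y+o(1/N)$ for every $|y|<\pi/2$.
\end{lemma}

\begin{proof}
First let $n\ge3$. By (\ref{vb}) the functions
$P^a=C\cosh(\re x)\cos(\im x)-Nv^a$ are nonnegative and superharmonic on
$|\im x|<y_1$, for $C$ large. The value $P^b(iy_0)$ is bounded. A zero of
$\hat t^b$ would contribute $N$ times a Green function to it. So for large $N$ there
are no zeros in any given compact set, and Harnack's inequality bounds $P^b$ there.

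Since $\pi/n<y_1$, equation (\ref{free}) at $x=0$ gives
$v^{b+1}(0)+v^{b-1}(0)=O(1/N)$. By (\ref{vb}) each term is $O(1/N)$. The argument
therefore repeats for every $a$. Along subsequences $Nv^a$ converges locally
uniformly to harmonic functions $w^a$, with
\[
w^a(x+\eta)+w^a(x-\eta)=w^{a+1}(x)+w^{a-1}(x),\qquad w^0=w^n=0 .
\]
A positive harmonic function on $|\im x|<y_1$ is $O(e^{\pi|\re x|/2y_1})$ on smaller
strips. Hence $w^a=O(e^{3|\re x|/2})$ there.

For $1\le l<n$ the combination $w_l=\sum_a\sin(\pi al/n)\,w^a$ satisfies
\[
w_l(x+\eta)+w_l(x-\eta)=2\cos(\pi l/n)\,w_l(x).
\]
This recursion continues $w_l$ harmonically to the whole plane, with period
$2n\eta=2\pi i$ and the same growth bound. Its Fourier series can contain only the
modes $0$ and $\pm1$. The recursion excludes the mode $0$, and allows the modes
$\pm1$ only for $l=1$. Thus $w^a=\mu_a\re(B_+e^x+B_-e^{-x})$. Crossing gives
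$B_+=B_-$, so $w^b(iy)=w^b(0)\cos y$. This holds for every convergent subsequence,
which proves the lemma for $n\ge3$.

For $n=2$ we have $\eta=i\pi/2$. The subharmonic function
$\tilde v(x)=\hf(v^1(x)+v^1(-\bar x))$ equals $v^1$ on the imaginary axis. By crossing
it equals $\hf(v^1(x+\eta)+v^1(x-\eta))$ at both boundary points $x\pm\eta$. Let $H$
be the bounded harmonic function on $|\im x|<\pi/2$ with boundary values
$C\exp(-\gamma Ne^{-|\re x|})$. By (\ref{free}), $H\ge\tilde v$. Both $H$ and
$H-\tilde v$ are $O(1/N)$ at $iy_0$.

By the Poisson--Jensen formula both functions are integrals of the Green and Poisson
kernels of the strip against positive measures. In any bounded region these measures
have exponentially small mass: there are no zeros for large $N$, as before, and the
boundary values are controlled by (\ref{free}). As the source point recedes to
infinity, the ratio of either kernel at $iy$ to its value at $0$ tends to $\cos y$.
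The assertion follows for $H$ and $H-\tilde v$, and hence for $v^1$.
\end{proof}

\begin{proof}[Proof of the theorem]
For a joint eigenvalue define
\[
\Delta_N=\frac N{2\pi}\sum_i\big(V^{b_i}_{p_i}(0)-v^{b_i}_{p_i}(0)\big).
\]
By (\ref{upper}), $\Delta_N\ge0$. If $\sum_iv^{b_i}_{p_i}(iy_0)\ge-C/N$, then by
(\ref{vb}) each term is bounded below in the same way. Lemmas \ref{dilog} and
\ref{cos} then give the formula in (ii), with $\Delta_N$ bounded.

By (\ref{close}) the eigenvalue of Proposition \ref{exist} satisfies this hypothesis
with $y_0=0$, and has $\Delta_N\to0$. This gives the lower bound in (i). It also
shows that the hypothesis holds for every sequence considered in (ii). Applying (ii)
to the largest eigenvalue at the given $u$, and using $\Delta_N\ge0$, gives the upper
bound in (i).
\end{proof}

\section{Discussion}

For a cell consisting of one rectangle with $p$ columns, (\ref{c}) becomes
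\[
c=(n^2-1)\Big(\frac p{p+n}-\frac{np}{h(h-p)}\Big),
\]
whatever the number of rows. This is the value predicted for the periodic models in
\cite{BR,KNS}. For $n=2$, after restoring the crossing parameter, we recover
(\ref{zhou}) with $\Delta=0$. In that case, and whenever the sites form conjugate
pairs, Proposition \ref{exist} and (\ref{upper}) hold exactly at every size. They
show that an eigenvalue without zeros in $|\re u-n/4|\le\hf$ dominates all others on
the line $\re u=n/4$. This justifies the analyticity assumption made for the ground
state in \cite{Z2}. The surface free energy (\ref{sigma}) covers all ranks and
rectangles, whereas \cite{Z1} discusses this quantity for $n=2$.

Three questions are not settled here. We have not shown that the $\Delta_N$ of excited
states converge to coset weights, so the weights proposed in \cite{Z1,ZP} for those
states are not proved by our argument. Our error estimate is not claimed to be
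uniform in the Hamiltonian limit $u\to0$. Finally, we have treated only the critical
trigonometric models and not the elliptic ones.

\end{document}
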